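\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Or}{{\mathrm{O}}}
\newcommand{\hu}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\II}{{\mathrm{II}}}
\newcommand{\e}{\epsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Invariant Set of Convex Mean Curvature Flow}
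\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rescaled Mean Curvature Flow (RMCF) is a semiflow on the space of convex subsets of $\R^{n+1}$, and its complete orbits are ancient solutions. Angenent, Daskalopoulos and Sesum showed that the point symmetric complete orbits that emanate from cylinders fill a compact, path connected set with trivial \v Cech cohomology. They conjectured that modulo rotations this set is an $(n-1)$-simplex, on which RMCF is conjugate to the standard flow. We prove this conjecture in all dimensions. Before taking the quotient, we identify the invariant set with an explicit set of symmetric matrices, on which RMCF becomes $\dot A=A(I-A)$. We also remove the assumption of point symmetry: the full invariant set, which includes translating solitons and half-spaces, is the join of this set of matrices with $S^n$. The proofs start from the classification of ancient cylindrical flows by Bamler and Lai. The new ingredients are estimates for the linearized equation that remain uniform as an orbit breaks into a chain of orbits.
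\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Ancient solutions as complete orbits}
Let $n\geq2$, and let $X$ be the space of closed convex subsets of $\R^{n+1}$ with nonempty interior, with the topology of local Hausdorff convergence. If the boundaries of $K_t\in X$, $t<0$, move by Mean Curvature Flow (MCF), then the sets
\[
C_\tau=e^{\tau/2}K_{-e^{-\tau}}
\]
move by Rescaled Mean Curvature Flow (RMCF). Angenent, Daskalopoulos and Sesum \cite{ADS} proved that RMCF is a continuous local semiflow $\phi^\tau$ on $X$. They proposed to study convex ancient solutions all at once, as the complete orbits of this semiflow.

The individual noncollapsed solutions are now well understood. Ancient ovals were constructed in \cite{Wh,HH,DH}. The first uniqueness theorems are due to Angenent, Daskalopoulos and Sesum \cite{ADS1,ADS2} and to Brendle and Choi \cite{BC}. The classification in $\R^4$ was completed in \cite{CDDHS,CH}. In all dimensions, Bamler and Lai \cite{BL1,BL2} classified the ancient solutions that are asymptotic to a given cylinder, and parametrized the ovals among them by nonnegative matrices; see \cite{CDZhu,CDZhao} for another approach to the ovals. In dynamical terms these results describe the unstable set of each single cylinder. They do not say how the unstable sets of different cylinders are attached to each other, which is the subject of this paper.

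\subsection{The fixed points and the invariant sets}
The Huisken energy
\[
\hu(C)=(4\pi)^{-n/2}\int_{\partial C}e^{-|x|^2/4}\,dH^n
\]
is continuous on $X$ and strictly decreasing along nonconstant orbits. Up to rotation, the fixed points of $\phi^\tau$ are the half-space $\Pi$ and the solid cylinders $\Sigma^j$ bounded by $S^j_{\sqrt{2j}}\times\R^{n-j}$, $1\le j\le n$. One has
\[
1=\hu(\Pi)<\hu(\Sigma^n)<\dots<\hu(\Sigma^1)<2.
\]
For $0<h_0<h_1<2$ let $I(h_0,h_1)$ be the union of all complete orbits on which $h_0\le\hu\le h_1$. It consists of fixed points and connecting orbits \cite[Proposition 5.3]{ADS}. For $h_0<1$ and $h_1>\hu(\Sigma^1)$ it does not depend on $h_0,h_1$, and we call it $I^n$. Its point symmetric part is
\[
I^n_s=\{C\in I^n\mid C=-C\}.
\]
The main theorem of \cite{ADS} states that $I^n_s$ consists of the cylinders and the orbits connecting them, that it is compact and path connected, and that it has the \v Cech cohomology of a point.

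\subsection{The simplex conjecture}
The standard flow on the simplex $\Delta_{n-1}=\{a\in[0,1]^n\mid a_0+\dots+a_{n-1}=1\}$ multiplies $a_k$ by $e^{k\tau}$ and then normalizes the sum to one. Our first result is Conjecture 2 of \cite{ADS}.

\begin{theorem}\label{thm-simplex}
For every $n\ge2$ there is a homeomorphism $I^n_s/\SO_{n+1}\to\Delta_{n-1}$ that conjugates $\phi^\tau$ to the standard flow.
\end{theorem}

The case $n=2$ is in \cite{ADS}. For $n=3$ a homeomorphism with a triangle was obtained in \cite{ADS} under a hypothesis that now follows from \cite{CH}. To our knowledge the homeomorphism type was open for $n\ge4$, and the conjugacy for $n\geq3$.

\subsection{A matrix model}
Theorem \ref{thm-simplex} follows from a description of $I^n_s$ itself. Let
\[
\cA_n=\bigl\{A\in\R^{(n+1)\times(n+1)}\mid A=A^T,\ 0\le A\le I,\ \dim\ker(I-A)\ge2\bigr\}.
\]
The group $\Or_{n+1}$ acts on $\cA_n$ by conjugation. The equation $\dot A=A(I-A)$ generates the flow $\psi^\tau(A)=e^\tau A\,(I-A+e^\tau A)^{-1}$ on $\cA_n$.

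\begin{theorem}\label{thm-matrix}
There is an $\Or_{n+1}$-equivariant homeomorphism $I^n_s\to\cA_n$ that conjugates $\phi^\tau$ to $\psi^\tau$. It sends each cylinder to the orthogonal projection along its axis.
\end{theorem}

\subsection{Sets without point symmetry}
Compactify $\R^{n+1}$ by the sphere $S^n$ of directions at infinity. The join $\cA_n*S^n$ is obtained from $\cA_n\times(\R^{n+1}\cup S^n)$ by collapsing $\cA_n\times\{\nu\}$ to a point for every $\nu\in S^n$.

\begin{theorem}\label{thm-join}
The homeomorphism $I^n_s\to\cA_n\times\{0\}$ extends to an $\Or_{n+1}$-equivariant homeomorphism $I^n\to\cA_n*S^n$. It sends the half-spaces to $S^n$, and on their complement it conjugates $\phi^\tau$ to
\[
(A,p)\mapsto\bigl(\psi^\tau(A),\,e^{\tau/2}p\bigr).
\]
\end{theorem}

The orbit of $(A,p)$ starts at a cylinder of type $\Sigma^i$, where $i+1=\dim\ker(I-A)$. It ends at a half-space if $p\ne0$, and at a cylinder of type $\Sigma^j$ with $j+1=\rank A$ if $p=0$. Since $I(h_0,h_1)$ consists of the orbits whose two ends have energy in $[h_0,h_1]$, Theorem \ref{thm-join} determines $I(h_0,h_1)$ and the flow on it for the whole range $0<h_0<h_1<2$. Collapsed solutions, such as the ancient pancake, lie in none of these sets, and we say nothing about them.

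The set $\cA_n$ is compact, semialgebraic, and star shaped with respect to $I$. A generic element is specified by a plane and a symmetric matrix on its orthogonal complement. This gives the following strengthening of the main theorem of \cite{ADS}.

\begin{corollary}
The sets $I^n_s$ and $I^n$ are homeomorphic to contractible finite polyhedra, of dimensions $\frac12(n-1)(n+4)$ and $\frac12(n-1)(n+4)+n+1$ respectively.
\end{corollary}

\subsection{Outline of the paper}
As in Wang \cite{Wa}, we describe an ancient solution by its arrival time. Section \ref{sec-entire} sets this up and states the results of Bamler and Lai on which we rely. Their parameters are read off at $\tau=-\infty$, and so they cease to be coordinates when an orbit breaks. Instead, we record for each principal direction the scale at which a normalized curvature $\e_l$ crosses a small threshold. These scales are continuous on the whole invariant set. The problem is to show that they determine the solution.

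In section \ref{sec-linear} we prove estimates for the linearized equation whose constants depend only on the dimension. One explicit barrier controls all the tip regions. The rest is a scaling and compactness argument of a familiar kind, cf.\ \cite{Si}. (A weighted linear theory for translators in $\R^4$ was developed in \cite{CHH}.) In section \ref{sec-waist} we study $1/\e_l$. That it grows like $|\tau|$ near one cylinder is well known \cite{ADS1,DZ,BL1}. We control it, and its first variation, along an arbitrary chain of orbits, and deduce that the crossing scales are infinitesimally injective. Section \ref{sec-diff} passes from differences of solutions to Jacobi fields. Theorems \ref{thm-simplex} and \ref{thm-matrix} follow in section \ref{sec-topology} by a covering argument, and Theorem \ref{thm-join} is proved in section \ref{sec-join}.

\section{Entire solutions and their arrival times}\label{sec-entire}

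\subsection{The arrival time}
A convex ancient solution $K_t$, continued to its maximal time, is \emph{entire} if $\bigcup_tK_t=\R^{n+1}$. We encode it by the function
\[
U(x)=-\sup\{t\mid x\in K_t\},\qquad\text{so that } K_t=\{U\le-t\}.
\]
Let $\cE$ be the set of these functions, with the topology of locally uniform convergence. Put
\[
\cV=\{U\in\cE\mid U(0)=0\},\qquad \cE_0=\{U\in\cV\mid U\ge0\}.
\]
Elements of $\cE_0$ are called \emph{centered}. Parabolic rescaling acts by $U_R(x)=R^{-2}U(Rx)$.

Each $U\in\cE$ is convex, and the flow is noncollapsed with constant one \cite[Proposition 3.2 and Theorem 1.2]{BLL}. On the regular set $\{U>\inf U\}$ the function $U$ is smooth. There we write $\nu=\nabla U/|\nabla U|$ and $P=I-\nu\otimes\nu$, and we let $\II$ and $H$ be the second fundamental form and mean curvature of the level sets. Then $H=1/|\nabla U|$ and
\begin{equation}\label{eq-F}
F(U):=\tr(P\,\nabla^2U)=1 .
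\end{equation}
By the curvature estimate of Haslhofer and Kleiner \cite[Theorem 1.8]{HK}, the flow has bounded geometry at scale $c/H$ around each regular point, and
\begin{equation}\label{eq-HK}
|\nabla^kU|\le C_kH^{k-2}\qquad(k\ge1),
\end{equation}
with constants that depend only on $n$ and $k$. In particular $U\in C^{1,1}$, with $0\le\nabla^2U\le C$ and $\Delta U\ge1$. It follows that $\{U\in\cV\mid|\nabla U(0)|\le\Lambda\}$ is compact for each $\Lambda\geq0$, and that convergence in $\cE$ is locally $C^1$, and smooth on the regular set of the limit.

For a subspace $E$ of dimension $j+1\ge2$ with orthogonal projection $\pi_E$, the shrinking cylinder with axis $E^\perp$ has arrival time
\[
U^E(x)=|\pi_Ex|^2/(2j).
\]
For every $U\in\cE$ there is a subspace $E(U)$ such that $U_R\to U^{E(U)}$ as $R\to\infty$; see \cite{Wa}, and \cite{CM,BL1} for the uniqueness of the axis.

\subsection{The classification}
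We use the results of Bamler and Lai in the following form. A \emph{translate} of $U$ is a function $U(z+\cdot)+\mathrm{const}$.

\begin{theorem}[Bamler--Lai]\label{thm-BL}
To each $U\in\cE$ there is associated a nonnegative symmetric endomorphism $Q(U)$ of $E(U)^\perp$. It is the same for all translates of $U$, it is $\Or_{n+1}$-equivariant, and it has the following properties.
\begin{enumerate}[\upshape(a)]
\item For each $E$, the map $Q$ is a homeomorphism from $\{U\in\cE_0\mid E(U)=E\}$ onto the set of nonnegative symmetric endomorphisms of $E^\perp$. Each such $U$ is invariant under $\Or(E)$ and under translations along $\ker Q(U)$, and it has compact sublevel sets in $(\ker Q(U))^\perp$.
\item Every $U\in\cE$ is a translate of a centered solution or is a translating soliton. The component of $\nabla U$ in $\ker Q(U)$ is a constant vector. Together with $E(U)$ and $Q(U)$, this vector determines $U$ up to translates.
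\item The translates of centered solutions are dense in $\cE$.
\item $Q(U)$ is determined by the quadratic Hermite mode of the graph function of $\partial C_\tau$ over the cylinder, modulo $O(|\tau|^{-3})$ as $\tau\to-\infty$. In particular, two solutions whose rescaled flows are $O(e^{c\tau})$-close on balls of radius $e^{-c\tau}$, for some $c>0$, have the same $Q$.
\end{enumerate}
\end{theorem}

For the definition of $Q$, its equivariance, and (d) see \cite[Theorem 1.4, Definition 7.7, Proposition 7.8]{BL1}. Part (a) is \cite[Theorems 1.3 and 1.4]{BL2} together with \cite[Theorem 1.7]{BL1}. Parts (b) and (c) are \cite[Theorems 1.3, 1.6 and 1.9]{BL2}, where the vector in (b) is $-\mathbf b$. Parts (c) and (d) will be used only in section \ref{sec-join}.

Define
\[
Z(U)=\{e\in\R^{n+1}\mid\partial_eU\text{ is constant}\}.
\]
If $U$ is centered, then $Z(U)=\ker Q(U)=\{U=0\}$, and by the theorems of Huisken and Gage--Hamilton \cite{Hu,GH},
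\begin{equation}\label{eq-blowup}
U_R\to U^{Z(U)^\perp}\qquad(R\to0).
\end{equation}
The next lemma is the equality case of Hamilton's Harnack inequality \cite{Ha,An}.

\begin{lemma}\label{lem-kernel}
If $U\in\cE$, then $\ker\nabla^2U=Z(U)$ at every regular point.
\end{lemma}

\begin{proof}
After splitting off all lines, the strong maximum principle gives $\II>0$, and the solution is a translator or is compact. As $\nabla^2U=\II/H$ on tangent vectors, the kernel has dimension at most one. For a translator it contains the velocity, and we are done.

In the compact case the kernel is nontrivial exactly where the nonnegative quantity $\partial_tH-\II^{-1}(\nabla H,\nabla H)$ vanishes. In the Gauss map parametrization this quantity is $\partial_tH$, and it is a supersolution of the linearized flow \cite{An}. If it vanished somewhere, it would vanish at all earlier times. The support function, and hence the inradius, would then grow linearly as $t\to-\infty$. This contradicts comparison with shrinking spheres.
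\end{proof}

\subsection{The invariant set in terms of arrival times}

\begin{lemma}\label{lem-ident}
The map $V\mapsto\{V\le1\}$ is a continuous bijection from $\cV$ onto the complement of the half-spaces in $I^n$. It restricts to a homeomorphism $\cE_0\to I^n_s$. The semiflow $\phi^\tau$ corresponds to $V\mapsto V_R$ with $R=e^{-\tau/2}$.
\end{lemma}

\begin{proof}
Continuity and the last statement are clear. For $V\in\cV$ the orbit $\{V_R\le1\}$ connects two fixed points or is constant, so it lies in $I^n$. Conversely, an orbit in $I^n$ other than a half-space starts at a cylinder, because $\hu(\Pi)$ is the lowest critical value. It therefore comes from some $V\in\cE$. If $V(0)\ne0$, then $\{V_R=1\}$ leaves every compact set as $R\to0$, and the energy tends to zero by \cite[Lemma 3.1]{ADS}. Hence $V\in\cV$.

By Theorem \ref{thm-BL} the curvature is bounded on compact time intervals before extinction. So injectivity follows from forward and backward uniqueness, \cite[Theorem 1.1]{ADS} and \cite{Huang}. In particular, $\{V\le1\}$ is point symmetric if and only if $V$ is even. Even elements of $\cV$ are centered by convexity, and centered ones are even by Theorem \ref{thm-BL}(a). Finally, $\cE_0$ is compact.
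\end{proof}

\subsection{Diagonal solutions}
Write $x=(x_0,\dots,x_n)$. Let $\cU$ be the set of $U\in\cE_0$ that are even in each variable and satisfy $e_0,e_1\in E(U)$. For such $U$, the spaces $E(U)$ and $Z(U)$ are coordinate subspaces and $Q(U)$ is diagonal. By Theorem \ref{thm-BL}(a), every centered solution can be rotated into $\cU$.

We call an index $l\in\{2,\dots,n\}$ \emph{round} if $e_l\in E(U)$, \emph{flat} if $e_l\in Z(U)$, and \emph{oval} otherwise. A \emph{face} of $\cU$ consists of all $U$ for which each index has a prescribed type. By Theorem \ref{thm-BL}(a),
\begin{equation}\label{eq-face}
\text{a face with $m$ oval indices is homeomorphic to }(0,\infty)^m .
\end{equation}

\begin{lemma}\label{lem-Ucompact}
There is a $c>0$ such that $U(Re_0)\ge cR^2$ for all $U\in\cU$ and $R>0$. The set $\cU$ is compact.
\end{lemma}

\begin{proof}
By scaling, if the bound fails there are $U_k\in\cU$ with $U_k(e_0)\to0$. Since $e_0\in E(U_k)$, there is a first $R_k>1$ with $U_k(R_ke_0)=R_k^2/(4n)$. Let $U$ be a subsequential limit of $(U_k)_{R_k}$. Then $U(e_0)>0$, so $e_0\perp Z(U)$, and $U(Re_0)>0$ for all $R>0$. This forces $R_k\to\infty$. Hence $U(Re_0)\le R^2/(4n)$ for all $R\le1$, which contradicts \eqref{eq-blowup}.

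The bound also holds for $e_1$. It shows that $\cU$ is closed in $\cE_0$.
\end{proof}

\section{The linearized equation}\label{sec-linear}

\subsection{Weighted norms}
The linearization of \eqref{eq-F} at $U\in\cE$ is
\begin{equation}\label{eq-L}
\cL v=\tr(P\,\nabla^2v)+2\,P\nabla\log H\cdot\nabla v .
\end{equation}
Here $\tr(P\nabla^2v)=\Delta_Mv-\partial_tv$, where $\Delta_M$ is the Laplacian of the level set and $\partial_t=-H\partial_\nu$. Thus $\cL$ is parabolic, with time $t=-U$. Solutions of $\cL v=0$ are called \emph{Jacobi fields}. Constants and the derivatives $\partial_eU$ are Jacobi fields, and $\cL U=1$. The evolution equation for $H$ gives
\begin{equation}\label{eq-LH}
\cL(v/H)=\bigl(\tr(P\,\nabla^2v)+|\II|^2v\bigr)/H .
\end{equation}

A \emph{pointed solution} is a pair $(U,z)$ with $U\in\cV$, $|z|\le1$ and $\kappa^{-1}\le|\nabla U(z)|\le\kappa$. Using Lemma \ref{lem-Ucompact}, we fix $\kappa=\kappa(n)\ge2n$ so that $(U,e_0)$ is pointed for every $U\in\cU$. The pointed solutions form a compact set. On the domain $\cD=\cD(U,z)=\{U\ge U(z)\}$ we define
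\[
s=1+U-U(z),\qquad \jx=(1+|x|^2)^{1/2},\qquad\rho=\frac{\jx}{\sqrt s},\qquad
\|v\|_{d,N}=\sup_\cD\frac{|v|}{s^{d/2}\rho^N}.
\]
Unless stated otherwise, constants depend only on $n$ and on the exponents $d,N$. On $\cD$ we have
\begin{equation}\label{eq-grad}
\rho\ge c,\qquad c\sqrt s/\rho\le|\nabla U|\le C\sqrt{s\rho}=C\jx\rho^{-1/2}.
\end{equation}
The first bound follows from $\nabla^2U\le C$. For the second, choose $z'$ with $|z'|\le2$ and $U(z')\le U(z)-c$, and use $|\nabla U(x)|\,|x-z'|\ge U(x)-U(z')$. The third follows from
\[
|\nabla U(x)-\nabla U(z)|^2\le C\bigl(U(x)-U(z)-\nabla U(z)\cdot(x-z)\bigr),
\]
which holds for any convex function with Lipschitz gradient.

We write $v=O_d(\Lambda)$ if for each $k\ge0$ there are $C_k$ and $N_k$, independent of $(U,z)$, $v$ and $\Lambda$, such that $\|\nabla^kv\|_{d-k,N_k}\le C_k\Lambda$. Orders add under multiplication, and differentiation lowers the order by one. By \eqref{eq-HK} and \eqref{eq-grad}, $\nabla U=O_1(1)$ and $H=O_{-1}(1)$.

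The backward parabolic neighborhood of radius $c\sqrt s/\rho$ of a point of $\cD$ lies in $\cD$. In it $s$ and $\rho$ change by bounded factors, and the flow has bounded geometry at that scale. Interior Schauder estimates therefore hold up to $\partial\cD$, and they lose only powers of $\rho$:
\begin{equation}\label{eq-schauder}
\|v\|_{d,N}\le\Lambda\ \text{ and }\ \cL v=O_{d-2}(\Lambda)\quad\Longrightarrow\quad v=O_d(\Lambda).
\end{equation}

\subsection{A barrier}

\begin{lemma}\label{lem-barrier}
For each $N\ge2$ there is a smooth function $\Phi_N$ on $\cD$ such that $\frac12\jx^N\le\Phi_N\le C\jx^N$ and, for all $\lambda>0$,
\begin{equation}\label{eq-barrier}
\cL(s^{-\lambda}\Phi_N)\le s^{N/2-\lambda-1}\bigl(C-\tfrac\lambda2\rho^N\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla\log H|\le CH$ by \eqref{eq-HK}, and $H\jx\ge c$ by \eqref{eq-grad}. Hence $\cL\jx^N\le C_1H\jx^{N-1}$. Since $\jx^{N-1}$ is convex and $|\II|^2\ge H^2/n$, equation \eqref{eq-LH} gives $\cL(\jx^{N-1}/H)\ge H\jx^{N-1}/n$. Put
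\[
\Phi_N=\jx^N-nC_1\frac{\jx^{N-1}}H+C_2\,s^{N/2}.
\]
By \eqref{eq-grad} the middle term is at most $C\jx^N\rho^{-1/2}$ in absolute value. This is less than $\frac12\jx^N$ where $\rho$ is large, and less than $Cs^{N/2}$ elsewhere. So the two sided bound holds if $C_2$ is large. Moreover $\cL\Phi_N\le Cs^{N/2-1}$. Now \eqref{eq-barrier} follows from $\cL s=1$ and $P\nabla s=0$.
\end{proof}

For a continuous function $v$ we say that $\cL v\ge f$ holds at $x$ \emph{in the support sense} if some smooth $\tilde v$ touches $v$ from below at $x$ and satisfies $\cL\tilde v(x)\ge f(x)$.

\begin{lemma}[Maximum principle]\label{lem-max}
Let $0<d<N$ and $N\ge2$. There are $L$ and $C$ such that the following holds on every pointed solution.
\begin{enumerate}[\upshape(a)]
\item Let $v$ be continuous on $\cD$ with $\|v_+\|_{d,N}<\infty$. Suppose that $\cL v\ge-\Lambda s^{d/2-1}\rho^N$ in the support sense, and that $v\le\Lambda s^{d/2}$ on $\{\rho\le L\}$. Then $\|v_+\|_{d,N}\le C\Lambda$.
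\item A Jacobi field with $\|v\|_{d,N}<\infty$ that vanishes for large $s$ vanishes on $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a smooth function attains a local maximum over $\cD$ at some point, then $\cL$ of it is nonpositive there. This is also true on $\partial\cD$, since $\nu$ points into $\cD$.

(a) Let $\lambda=(N-d)/2$. Choose $L$ so that on $\{\rho>L\}$ we have $\cL(s^{-\lambda}\Phi_N)\le-\frac\lambda4s^{d/2-1}\rho^N$ and $\cL(s^{-\lambda}\Phi_{N+1})<0$. For $\delta>0$ and large $C$, the function
\[
v-C\Lambda s^{-\lambda}\Phi_N-\delta s^{-\lambda}\Phi_{N+1}
\]
is negative outside a compact set and on $\{\rho\le L\}$. It is a strict subsolution on $\{\rho>L\}$. So it has no positive maximum, and we let $\delta\to0$.

(b) Since $\rho\ge c$, the function $s^{-\lambda}\Phi_{N+1}$ is a strict supersolution on all of $\cD$ when $\lambda$ is large. Apply the same argument to $\pm v-\delta s^{-\lambda}\Phi_{N+1}$.
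\end{proof}

\begin{lemma}[Compactness]\label{lem-compact}
Let $0<d<N$ and $N\ge2$. Let $v_k$ be smooth functions on the domains of pointed solutions $(U_k,z_k)$, with
\[
\|v_k\|_{d,N}=1,\qquad\|\cL v_k\|_{d-2,N}+\|\nabla\cL v_k\|_{d-3,N}\to0 .
\]
After passing to a subsequence, one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $(U_k,z_k)\to(U,z)$, and $v_k$ converges to a Jacobi field $v\not\equiv0$ on $\cD(U,z)$ with $\|v\|_{d,N}\le1$.
\item There are $R_k\to\infty$ such that $(U_k)_{R_k}\to U\in\cE_0$, and $R_k^{-d}v_k(R_k\,\cdot)$ converges to a Jacobi field $v\not\equiv0$ on $\{U>0\}$ with
\begin{equation}\label{eq-allscales}
|v|\le U^{(d-N)/2}|x|^N .
\end{equation}
\end{enumerate}
The convergence is locally $C^1$, up to the boundary in case {\upshape(i)}. It is smooth if $\cL v_k=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-max}(a) applied to $\pm v_k$, there are points $x_k$ at which $\rho\le L$ and $|v_k|\ge cs^{d/2}$. If $s(x_k)$ stays bounded, then so does $x_k$, and Schauder estimates give (i). Otherwise let $R_k=s(x_k)^{1/2}\to\infty$. The limit $U$ of $(U_k)_{R_k}$ has $\nabla U(0)=0$, so it is centered. The points $x_k/R_k$ subconverge to a point of $\{U=1\}$, and we obtain (ii).
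\end{proof}

\subsection{Jacobi fields on cylinders}

\begin{lemma}\label{lem-cyl}
Let $U=U^E$, and let $d\in(0,2+\frac2n)$ with $d\ne1,2$. Let $v$ be a Jacobi field on $\{U\ge u_0\}$, $u_0>0$, that satisfies \eqref{eq-allscales} up to a constant factor.
\begin{enumerate}[\upshape(a)]
\item If $d<1$ then $v$ is constant, and if $d<2$ then $v$ is affine.
\item If $U\in\cU$ and $v$ is even in each variable, then $v=a+\sum_{e_l\perp E}b_l(x_l^2-2U)$.
\item If $v$ is defined and satisfies the bound on all of $\{U>0\}$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dim E=j+1$. In the coordinates $u=U$, $\omega=\pi_Ex/|\pi_Ex|$ and $\hat y=\pi_{E^\perp}x/\sqrt u$,
\[
u\cL=u\partial_u+\tfrac1{2j}\Delta_\omega+\Delta_{\hat y}-\tfrac12\hat y\cdot\nabla_{\hat y}.
\]
The function $v$ and its derivatives grow polynomially in $\hat y$. Expand $v$ in Gaussian $L^2$ into products of spherical harmonics of degree $m$ and Hermite polynomials of degree $q$. Each coefficient is a multiple of $u^{\gamma/2}$, where $\gamma=q+m(m+j-1)/j$. The bound for $u\to\infty$ leaves only the terms with $\gamma\le d$. In (c), the bound for $u\to0$ leaves only those with $\gamma\ge d$.

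The values of $\gamma$ below $2+\frac2n$ are $0$, $1$ and $2$. The terms with $\gamma\le1$ are the affine functions. The terms with $\gamma=2$ that are even in each variable are spanned by the functions $x_l^2-2U$ with $e_l\perp E$.
\end{proof}

\subsection{Subquadratic growth}

\begin{lemma}\label{lem-liouville}
Let $1<d<2\le N$. If $v$ is a Jacobi field on $\cD(U,z)$ with $\|v\|_{d,N}<\infty$, $v(z)=0$ and $\nabla v(z)=0$, then $v=0$.
\end{lemma}

\begin{proof}
Fix a unit vector $z_0\in E(U)$. Given $d'\in(0,1)\cup(1,2)$ and $N'\ge2$, we claim the following for all large $R$: a Jacobi field on $\cD$ with finite $(d',N')$-norm is zero if its Taylor polynomial of order $\lfloor d'\rfloor$ at $Rz_0$ vanishes. If not, take counterexamples for a sequence $R\to\infty$. By Lemma \ref{lem-max}(b) they are nonzero on $\{U\ge U(Rz_0)\}$. Rescale and normalize them, and apply Lemma \ref{lem-compact} on the pointed solutions $(U_R,z_0)$. In both alternatives the limit lives on the cylinder $U^{E(U)}$, and it vanishes by Lemma \ref{lem-cyl}. This contradiction proves the claim.

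Let $e\in Z(U)$. The coefficients of $\cL$ are constant in the direction $e$, so $\partial_ev$ is a Jacobi field. By \eqref{eq-schauder} it has finite $(d-1,N')$-norm for some $N'$. By the claim it is constant, and so it is zero. Thus $\nabla v\perp Z(U)$.

By Lemma \ref{lem-kernel} there is a $\xi\perp Z(U)$ with $\nabla v(Rz_0)=\nabla^2U(Rz_0)\,\xi$. By the claim, $v-\partial_\xi U$ is constant. Then $\nabla^2U(z)\,\xi=\nabla v(z)=0$. Hence $\xi=0$ and $v=0$.
\end{proof}

\begin{prop}\label{prop-A}
Let $1<d<2\le N$. On any pointed solution, every smooth $v$ with $\|v\|_{d,N}<\infty$ satisfies
\[
\|v\|_{d,N}\le C\bigl(|v(z)|+|\nabla v(z)|+\|\cL v\|_{d-2,N}+\|\nabla\cL v\|_{d-3,N}\bigr).
\]
\end{prop}

\begin{proof}
Otherwise apply Lemma \ref{lem-compact} to a sequence of counterexamples. Alternative (i) contradicts Lemma \ref{lem-liouville}.

In alternative (ii) the limit $U$ is centered, so $e\cdot x$ is a Jacobi field for each $e\in Z(U)$. Let $z_0\in E(U)$ be a unit vector. By Lemma \ref{lem-kernel} we can choose $a\in\R$, $\xi\perp Z(U)$ and $e\in Z(U)$ so that $a+\partial_\xi U+e\cdot x$ has the same value and gradient at $z_0$ as $v$. By Lemmas \ref{lem-liouville} and \ref{lem-max}(b), it equals $v$ on $\{U>0\}$. For fixed $x\notin Z(U)$ and $R\to0$, \eqref{eq-blowup} now gives
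\[
v(Rx)=a+R\,(\xi/j+e)\cdot x+o(R),\qquad j=n-\dim Z(U).
\]
But $v(Rx)=O(R^d)$ by \eqref{eq-allscales}. So $a$, $\xi$ and $e$ vanish, and $v=0$, a contradiction.
\end{proof}

\subsection{Quadratic growth}
From now on $\eta=1/(2n)$. For $U\in\cU$, a function $w$, and $2\le l\le n$, we write
\begin{equation}\label{eq-eb}
\e_l(\sigma)=\e_l(U,\sigma)=\partial_l^2U(e^\sigma e_0),\qquad b_l(\sigma)=\partial_l^2w(e^\sigma e_0).
\end{equation}

\begin{prop}\label{prop-B}
For every $\e_0>0$ there is a $C=C(n,\e_0)$ with the following property. Let $U\in\cU$, and let $w$ be a Jacobi field on $\cD(U,e_0)$ that is even in each variable, with $w(e_0)=0$ and $\|w\|_{2+\eta,3}<\infty$. Then
\[
\|w\|_{2+\eta,3}\le C\int_0^\infty e^{-\eta\sigma}B(\sigma)\,d\sigma,\qquad\text{where }B=\sum_{l=2}^n|b_l|\,\mathbf 1_{\{\e_l<\e_0\}} .
\]
\end{prop}

\begin{proof}
Otherwise apply Lemma \ref{lem-compact} to a sequence of counterexamples. The rescaling in alternative (ii) does not increase the integral. So in both alternatives we obtain $U\in\cU$ and a Jacobi field $w\not\equiv0$, even in each variable, for which $B(\sigma)=0$ for all $\sigma>0$, by Fatou's lemma and continuity.

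We claim that $w$ is constant. If not, then by Lemma \ref{lem-max}(b) the function $w(R\,\cdot)-w(Re_0)$ is nonzero on $\cD(U_R,e_0)$ for every $R\geq1$. Normalize it, let $R\to\infty$, and apply Lemma \ref{lem-compact} once more. This yields a nonzero Jacobi field on $U^{E(U)}$. Alternative (ii) is excluded by Lemma \ref{lem-cyl}(c). In alternative (i) the limit vanishes at $e_0$ and has $b_l=0$ for all $e_l\perp E(U)$. So it is zero by Lemma \ref{lem-cyl}(b). This proves the claim.

Finally, either $w(e_0)=0$ or $w$ satisfies \eqref{eq-allscales}. In both cases the constant is zero, a contradiction.
\end{proof}

\section{The curvatures at the waist}\label{sec-waist}

Let $U\in\cU$. The number $\e_l(\sigma)\in[0,1]$ in \eqref{eq-eb} is the principal curvature in the direction $e_l$ at the point $e^\sigma e_0$, divided by $H$. It is continuous in $(U,\sigma)$, and
\begin{equation}\label{eq-shift}
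\e_l(U_R,\sigma)=\e_l(U,\sigma+\log R).
\end{equation}
By Lemma \ref{lem-kernel}, $\e_l\equiv0$ if $l$ is flat, and $\e_l>0$ otherwise. In the latter case we put $g_l=1/\e_l$. In this section all norms refer to the base point $e_0$.

\subsection{Evolution of the curvatures}
For any function $U$ without critical points let $\cB v=2\,\partial_\nu(v/|\nabla U|)$. For a coordinate function $y=x_l$, the linearization $\cL=F'(U)$ satisfies
\begin{equation}\label{eq-Ly}
\cL y=-\frac2{|\nabla U|}\nabla^2U(\nu,Pe_l)=-\cB(\partial_yU).
\end{equation}
This identity does not use equation \eqref{eq-F}. For $U\in\cU$ the operator $\cB$ maps $O_d(\Lambda)$ to $O_{d-2}(\Lambda)$.

\begin{lemma}\label{lem-f}
Suppose that $l$ is not flat, and put $y=x_l$, $\e=\e_l(0)$. Then
\begin{equation}\label{eq-f}
f:=\partial_yU=O_{1+\eta}(\e),\qquad\zeta:=f-\e y=O_{1+\eta}(\e^2).
\end{equation}
Moreover $|g_l'|\le C$, and $g_l'(\sigma)\to2$ as $U_{e^\sigma}$ tends to a cylinder $U^E$ with $e_l\perp E$.
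\end{lemma}

\begin{proof}
The Jacobi field $f$ is odd in $y$, so $f(e_0)=0$ and $\nabla f(e_0)=\e\, e_l$. Proposition \ref{prop-A} and \eqref{eq-schauder} give the first estimate. The function $\zeta$ vanishes at $e_0$ together with its gradient, and $\cL\zeta=\e\cB f=O_{\eta-1}(\e^2)$. This gives the second estimate in the same way. Hence $\e_l'(0)=\partial_0\partial_y\zeta(e_0)$ is bounded by $C\e^2$. By \eqref{eq-shift}, $|g_l'|\le C$ for all $\sigma$.

Now let $U\to U^E$ with $e_l\perp E$. Then $\e\to0$ and $f/\e\to y$. Any subsequential limit $\zeta_\infty$ of $\zeta/\e^2$ satisfies
\[
\cL\zeta_\infty=\cB y=-y/U^E=\cL\bigl(-2y\log|\pi_Ex|\bigr).
\]
By Lemma \ref{lem-liouville}, $\zeta_\infty=-2y\log|\pi_Ex|$. Therefore $g_l'(0)\to-\partial_0\partial_y\zeta_\infty(e_0)=2$.
\end{proof}

\begin{lemma}\label{lem-growth}
There are $C_0$ and $\e_0\in(0,\frac1{2n})$, depending only on $n$, such that $0<\e_l(\sigma_0)\le\e_0$ implies
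\begin{equation}\label{eq-growth}
g_l(\sigma)\ge g_l(\sigma_0)+(\sigma-\sigma_0)-C_0\quad\text{for }\sigma\ge\sigma_0,
\qquad\int_{\sigma_0}^\infty\e_l^2\,d\sigma\le2\e_l(\sigma_0).
\end{equation}
\end{lemma}

\begin{proof}
There are finitely many cylinders in $\cU$, and $g_l\le n$ on those with $e_l\in E$. By Lemma \ref{lem-f} the set of cylinders has an open neighborhood $\mathcal N\subset\cU$ such that $g_l'(\sigma)\ge1$ whenever $U_{e^\sigma}\in\mathcal N$ and $g_l(\sigma)>2n$.

The energy $h(\sigma)=\hu(\{U_{e^\sigma}\le1\})$ is nondecreasing, with values in $[1,2]$. By compactness there is a $\delta>0$ such that $h(\sigma+1)-h(\sigma)\ge\delta$ whenever $U_{e^\sigma}\notin\mathcal N$. The set of such $\sigma$ therefore has measure at most $1/\delta$. Since $|g_l'|\le C$, the first inequality holds with $C_0=(C+1)/\delta$ for as long as $g_l>2n$. If $1/\e_0>2C_0+2n$, then it holds for all $\sigma\geq\sigma_0$. It also gives $g_l(\sigma)\ge\frac12g_l(\sigma_0)+\sigma-\sigma_0$, and the second inequality follows.
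\end{proof}

We fix this $\e_0$. If $l$ is round, then $\e_l$ has a positive limit as $\sigma\to\infty$, so $\e_l>\e_0$ everywhere by \eqref{eq-growth}. If $l$ is oval, then $\e_l\to0$ as $\sigma\to\infty$, and by \eqref{eq-blowup} its limit as $\sigma\to-\infty$ is at least $1/n$.

\begin{lemma}\label{lem-asymp}
Let $U$ range over a compact subset of a face of $\cU$, and let $E=E(U)$. Uniformly in $U$, as $R\to\infty$,
\begin{equation}\label{eq-asymp}
U_R\to U^E,\qquad(2\log R)\,\partial_lU_R\to x_l\quad\text{for each oval }l,
\end{equation}
where the second limit is locally uniform on $\{\pi_Ex\ne0\}$. For each $\gamma\in(1,2)$ there is a constant $C$, uniform in $U$, such that $U(x)\ge|x|^\gamma-C$ on $Z(U)^\perp$.
\end{lemma}

\begin{proof}
By \eqref{eq-growth} and compactness, $\e_l(\sigma)\to0$ uniformly in $U$ for each oval $l$. So any limit of the functions $U_R$ is constant along $E^\perp$ and invariant under $\Or(E)$. It therefore equals $U^E$. By Lemma \ref{lem-f}, $g_l(\sigma)/\sigma\to2$ uniformly. The second limit in \eqref{eq-asymp} now follows from \eqref{eq-f}, applied at a small fixed multiple of the scale $R$.

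For oval $l$ and large $R$, the tangent plane to the graph of $U$ at $R(e_0+e_l)$ gives
\[
U(te_l)\ge tR/(4\log R)-CR^2 \qquad(t>0).
\]
Taking $R=t^{1-\delta}$ we find $U(te_l)\ge t^{2-2\delta}$ for large $t$. If $e_l\in E$, then $U(te_l)\ge ct^2$ by Lemma \ref{lem-Ucompact}. Finally $U(x)\ge U(x_le_l)$ for every $l$, by convexity and evenness.
\end{proof}

\subsection{Variation of the curvatures}
If $U$ is varied in the direction $w$, then $-g_l$ varies by
\[
c_l=b_l/\e_l^2 .
\]
The main point of the paper is that $c_l'$ is bounded by the size of $w$, however small $\e_l$ may be.

\begin{lemma}\label{lem-variation}
Let $w$ be a Jacobi field on $\cD(U,e_0)$ that is even in each variable, with $m=\|w\|_{2+\eta,3}<\infty$. If $l$ is not flat, then $|c_l'(0)|\le Cm$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{lem-f}, and put $v=\partial_yw$ and $b=b_l(0)$. By \eqref{eq-schauder} we have $w=O_{2+\eta}(m)$, $v=O_{1+\eta}(m)$ and $|b|\le Cm$.

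Let $F''$ be the second derivative of $F$ at $U$, and let $\cB'[w]$ be the derivative of $\cB$ with respect to $U$ in the direction $w$. The expressions $F''(v_1,v_2)$ and $\cB'[v_1]v_2$ are bilinear differential operators whose coefficients are polynomials in $H$, $\nabla U$ and $\nabla^2U$. By homogeneity they map $O_{d_1}(\Lambda_1)\times O_{d_2}(\Lambda_2)$ to $O_{d_1+d_2-4}(\Lambda_1\Lambda_2)$.

Differentiate $\cL w=0$ with respect to $y$, and differentiate the identity \eqref{eq-Ly} with respect to $U$. This gives
\[
\cL v=-F''(f,w),\qquad F''(y,w)=-\cB v-\cB'[w]f .
\]
Inserting $f=\e y+\zeta$ and using \eqref{eq-f}, we get
\begin{equation}\label{eq-Lv}
\cL v=\e\cB v+\e\cB'[w]f-F''(\zeta,w)=\e\cB v+O_{2\eta-1}(\e^2m).
\end{equation}
The function $v-by$ vanishes at $e_0$ together with its gradient. By \eqref{eq-Ly} and \eqref{eq-Lv}, $\cL(v-by)=O_{2\eta-1}(\e m)$. Since $1+2\eta<2$, Proposition \ref{prop-A} and \eqref{eq-schauder} give
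\[
v-by=O_{1+2\eta}(\e m).
\]
Next consider
\[
\xi=v+by-\frac{2b}\e f .
\]
It also vanishes at $e_0$ together with its gradient, and
\begin{align*}
\cL\xi&=\e\cB v-b\cB f+O_{2\eta-1}(\e^2m)\\
&=\e\cB(v-by)-b\cB\zeta+O_{2\eta-1}(\e^2m)=O_{2\eta-1}(\e^2m).
\end{align*}
Hence $\xi=O_{1+2\eta}(\e^2m)$. The lemma follows because
\[
\partial_0\partial_y\xi(e_0)=b_l'(0)-\frac{2b}\e\,\e_l'(0)=\e^2c_l'(0).\qedhere
\]
\end{proof}

\subsection{Infinitesimal rigidity}
We call a Jacobi field $w$ on $\{U>0\}$ \emph{admissible} if it is even in each variable, does not depend on the flat variables, and has $\|w\|_{2+\eta/2,3}<\infty$ on $\cD(U,e_0)$.

\begin{prop}\label{prop-rigid}
There is an $\e_*=\e_*(n)\in(0,\e_0)$ with the following property. Let $U\in\cU$ and let $w$ be admissible. Suppose that for each oval index $l$ there are $\bar\sigma_l\le\sigma_l$ with $\e_l(\bar\sigma_l)\le\e_*$ and $b_l(\sigma_l)=0$. Then $w$ is constant.
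\end{prop}

\begin{proof}
Only oval indices contribute to the function $B$ of Proposition \ref{prop-B}, and below $l$ runs over these. Put
\[
\beta=\sum_l\e_l^2\,\mathbf 1_{\{\e_l<\e_0\}},\qquad c=\max_l|c_l| .
\]
Then $B\le\beta c$, and $\int_\R\beta\le2n\e_0\le1$ by \eqref{eq-growth}. Apply Lemma \ref{lem-variation} and Proposition \ref{prop-B} to the Jacobi field $e^{-2\sigma}(w(e^\sigma\cdot)-w(e^\sigma e_0))$ on $U_{e^\sigma}$. For all $\sigma\in\R$ we obtain
\begin{equation}\label{eq-c}
|c_l'(\sigma)|\le C\int_\sigma^\infty e^{-\eta(\sigma'-\sigma)}B(\sigma')\,d\sigma' .
\end{equation}

We first show that $c$ is bounded as $\sigma\to\infty$. By admissibility, \eqref{eq-schauder} and $|g_l'|\le C$, we have $c=O(\sigma^2e^{\eta\sigma/2})$. For $T\in\R$ let $\omega_T(\sigma)=\exp(\frac34\eta(\sigma-T)_+)$. Then $M_T=\sup_{\sigma\ge\sigma_0}c/\omega_T$ is finite. We have $\omega_T(\sigma)\le\omega_T(\sigma')\le e^{3\eta(\sigma'-\sigma)/4}\omega_T(\sigma)$ for $\sigma\le\sigma'$. So integration of \eqref{eq-c} gives
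\[
c(\sigma)\le c(\sigma_0)+CM_T\,\omega_T(\sigma)\int_{\sigma_0}^\infty\beta\qquad(\sigma\ge\sigma_0).
\]
For large $\sigma_0$, chosen independently of $T$, this implies $M_T\le2c(\sigma_0)$. Letting $T\to\infty$ shows that $c$ is bounded on $[\sigma_0,\infty)$.

Thus $J(\sigma)=\int_\sigma^\infty B$ is finite. Integrating \eqref{eq-c} from $\sigma_l$, where $c_l$ vanishes, we find $|c_l(\sigma)|\le CJ(\min\{\sigma,\sigma_l\})$. By \eqref{eq-growth}, $\int_{\sigma_l}^\infty\e_l^2\le2\e_*$. Splitting the $l$-th term of $J$ at $\sigma_l$, we get
\[
J(\sigma)\le C\e_*\max_lJ(\sigma_l)+C\int_\sigma^\infty\beta J\,d\sigma' .
\]
By Gronwall's inequality, $J(\sigma)\le C\e_*\max_lJ(\sigma_l)$ for all $\sigma$, where $C$ depends only on $n$. If $C\e_*<1$, then $J\equiv0$. Proposition \ref{prop-B}, applied at every scale, shows that $w$ is constant.
\end{proof}

\section{Differences of solutions}\label{sec-diff}

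To apply Proposition \ref{prop-rigid} we need to produce a Jacobi field from two nearby solutions. We avoid writing one as a graph over the other near the tips, and compare their Legendre transforms instead. This is a version of the familiar concavity of MCF as an equation for the support function.

\begin{prop}\label{prop-diff}
Let $U_k\ne V_k$ and $U$ lie in one face of $\cU$, and suppose that $U_k\to U$ and $V_k\to U$. Along a subsequence there are $\Lambda_k>0$ such that $(U_k-V_k)/\Lambda_k$ converges smoothly on $\{U>0\}$ to a nonconstant admissible Jacobi field.
\end{prop}

\begin{proof}
Let $d=2+\eta/2$. We drop the flat variables, which lowers $n$ and preserves the inequality $d<2+2/n$. Put $E=E(U)$ and $\pi=\pi_E$. In this proof constants may depend on the sequences, but not on $k$.

\smallskip
\noindent\emph{Step 1: a subsolution.} Define
\[
W_k(x)=\max_{x'}\bigl\{U_k(x)+\nabla U_k(x)\cdot(x'-x)-V_k(x')\bigr\}.
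\]
By the lower bound in Lemma \ref{lem-asymp} the maximum is attained, and
\[
W_k(x)\le C(1+|\nabla U_k(x)|)^d\le C\jx^d .
\]
At a maximizer $x'$ we have $\nabla V_k(x')=\nabla U_k(x)$, and by convexity of $U_k$,
\begin{equation}\label{eq-sandwich}
(U_k-V_k)(x)\le W_k(x)\le(U_k-V_k)(x').
\end{equation}
Let $x\ne0$ and $a=x'-x$. The function $\partial_aU_k+U_k-V_k(\cdot+a)$ touches $W_k$ from below at $x$. Its first term is a Jacobi field on $U_k$. The remainder has zero gradient at $x$, so the operator $\cL$ of $U_k$, applied to it at $x$, gives $F(U_k)(x)-F(V_k)(x')=0$. Hence $\cL W_k\ge0$ in the support sense.

\smallskip
\noindent\emph{Step 2: location of the maximizer.} Let $L$ be given by Lemma \ref{lem-max} for the exponents $(d,3)$. We claim that there is an $L'$ such that each $x\in\cD(U_k,e_0)$ with $\rho\le L$ has a maximizer $x'$ with
\[
|x'|\le L'\jx\quad\text{and}\quad x'\in\Omega:=\{\xi\mid|\xi|\le L'(1+|\pi\xi|)\}.
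\]
For bounded $x$ the maximizers are bounded, by Lemma \ref{lem-asymp}. So suppose that $R=|x|$ is large. Then $\rho\le L$ and \eqref{eq-asymp} imply $|\pi x|\ge2\delta R$ for some $\delta=\delta(L)>0$. Consider the set of $x'$ with
\[
|\pi(x'-x)|\le\delta R,\qquad|(I-\pi)(x'-x)|\le\delta R,
\]
and let $G=\nabla V_k(x')-\nabla U_k(x)$. On the two parts of its boundary, \eqref{eq-asymp} gives respectively
\[
G\cdot\pi(x'-x)=\frac{(\delta^2+o(1))R^2}{\dim E-1},\qquad
G\cdot(I-\pi)(x'-x)=\frac{(\delta^2+o(1))R^2}{2\log R}.
\]
Both are positive for large $R$. The concave function that defines $W_k(x)$ has gradient $-G$. So its maximum over this set is attained in the interior, and is a global maximum. This proves the claim. We enlarge $L'$ so that $\Omega$ contains the bounded sets $\{U_k\le U_k(e_0)\}$ and $\{V_k\le V_k(e_0)\}$, and so that the claim also holds with $U_k$ and $V_k$ interchanged.

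\smallskip
\noindent\emph{Step 3: the limit.} Let $\Lambda_k=\sup_\Omega|U_k-V_k|/\jx^d$, which is finite because $d>2$. By \eqref{eq-sandwich} and Step 2, $W_k\le C\Lambda_ks^{d/2}$ on $\{\rho\le L\}$. By Lemma \ref{lem-max}(a) and \eqref{eq-sandwich},
\begin{equation}\label{eq-diffbound}
U_k-V_k\le C\Lambda_k\,s^{d/2}\rho^3\qquad\text{on }\cD(U_k,e_0).
\end{equation}
The same holds with $U_k$ and $V_k$ interchanged. In particular $\Lambda_k>0$.

Subtracting the equations \eqref{eq-F}, we see that $w_k=(U_k-V_k)/\Lambda_k$ solves
\[
\tr(P_k\nabla^2w_k)+Y_k\cdot\nabla w_k=0,
\]
where $P_k$ is the projection that belongs to $U_k$. Wherever $U_k$ and $V_k$ have a common regular limit, $Y_k$ converges smoothly to the tangential field $2P\nabla\log H$. There the equation is uniformly parabolic, and its coefficients converge to those of $\cL$. The same applies after rescaling.

Choose $x_k\in\Omega$ with $|w_k(x_k)|\ge\frac12\langle x_k\rangle^d$. Suppose that $R_k=|x_k|\to\infty$ along a subsequence. By \eqref{eq-asymp} and \eqref{eq-diffbound}, the functions $R_k^{-d}w_k(R_k\cdot)$ subconverge to a Jacobi field on $\{U^E>0\}$ that satisfies \eqref{eq-allscales} up to a constant factor. It is nonzero because $x_k\in\Omega$. This contradicts Lemma \ref{lem-cyl}(c). So the $x_k$ lie in a fixed ball $B_0$ about the origin. By \eqref{eq-diffbound}, a subsequence of $w_k$ converges smoothly away from the origin to an admissible Jacobi field $w$.

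\smallskip
\noindent\emph{Step 4: the limit is not constant.} For $0<\mu<1$ the function $U_k-\mu V_k$ has no local maximum. Indeed, at a maximum $x\ne0$ equation \eqref{eq-F} would give $1\le\mu$, while near the origin both functions are $|x|^2/(2n)+o(|x|^2)$. Letting $\mu\to1$ and interchanging $U_k$ and $V_k$, we get
\[
\min_{\partial B_0}w_k\le w_k\le\max_{\partial B_0}w_k\qquad\text{in }B_0 .
\]
If $w$ were constant, then $w_k$ would converge to this constant uniformly in $B_0$. That is impossible, since $w_k(0)=0$ and $|w_k(x_k)|\ge\frac12$.
\end{proof}

\section{Topology of the point symmetric invariant set}\label{sec-topology}

\subsection{Global coordinates}
Let $\e_*$ be as in Proposition \ref{prop-rigid}. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\e_*/2]$ and $\chi=1$ on $[\e_*,\infty)$. For $U\in\cU$ and $2\le l\le n$ define
\[
\Theta_l(U)=\int_\R\Bigl(\chi\bigl(\e_l(U,\sigma)\bigr)-\mathbf 1_{\{\sigma<0\}}\Bigr)d\sigma .
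\]
This is $+\infty$ if $l$ is round, $-\infty$ if $l$ is flat, and finite if $l$ is oval. The map $\Theta=(\Theta_2,\dots,\Theta_n)$ commutes with permutations of $x_2,\dots,x_n$, and by \eqref{eq-shift},
\begin{equation}\label{eq-Theta}
\Theta_l(U_R)=\Theta_l(U)-\log R .
\end{equation}

\begin{theorem}\label{thm-cube}
The map $\Theta:\cU\to[-\infty,\infty]^{n-1}$ is a homeomorphism.
\end{theorem}

\begin{proof}
\emph{Continuity.} Let $\sigma_*(U)=\inf\{\sigma\mid\e_l(U,\sigma)\le\e_*\}\in[-\infty,\infty]$. By \eqref{eq-growth} there is a constant $C_*$ such that
\begin{equation}\label{eq-layer}
\chi(\e_l)=1\ \text{ for }\sigma<\sigma_*,\qquad\chi(\e_l)=0\ \text{ for }\sigma>\sigma_*+C_* .
\end{equation}
Thus $\sigma_*\le\Theta_l\le\sigma_*+C_*$. If $U_k\to U$, then $\chi(\e_l(U_k,\cdot))\to\chi(\e_l(U,\cdot))$ locally uniformly. Along a subsequence on which $\sigma_*(U_k)$ is bounded, the integrals converge by \eqref{eq-layer}. Along a subsequence on which $\sigma_*(U_k)\to\pm\infty$, the limit function is identically $1$ or $0$, respectively, so that $\Theta_l(U)=\pm\infty$. Hence $\Theta$ is continuous.

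\smallskip
\noindent\emph{Local injectivity on each face.} Suppose that $U_k\ne V_k$ converge to $U$ within a face, and that $\Theta(U_k)=\Theta(V_k)$. Let $\Lambda_k$ and $w$ be given by Proposition \ref{prop-diff}. For each oval index $l$, the function $\chi(\e_l(U_k,\cdot))-\chi(\e_l(V_k,\cdot))$ has integral zero. By \eqref{eq-layer} it is supported in a fixed bounded interval. Dividing by $\Lambda_k$ and passing to the limit gives
\[
\int_\R\chi'(\e_l)\,b_l\,d\sigma=0 .
\]
The weight $\chi'(\e_l)$ is nonnegative, compactly supported, and not identically zero. So $b_l$ vanishes at some point $\sigma_l$ in the convex hull of its support. At the left endpoint $\bar\sigma_l$ of this interval we have $\e_l\le\e_*$. By Proposition \ref{prop-rigid}, $w$ is constant, which is a contradiction.

\smallskip
\noindent\emph{Bijectivity.} A face of $\cU$ with $m$ oval indices is the full preimage of an open face $\R^m$ of the cube. Since $\cU$ is compact, $\Theta$ is a proper map from this face to $\R^m$. By \eqref{eq-face}, local injectivity and invariance of domain, it is a local homeomorphism. It is therefore a covering of $\R^m$ by a connected space, and so it is bijective. Thus $\Theta$ is a continuous bijection between compact Hausdorff spaces.
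\end{proof}

\subsection{Proof of Theorem \ref{thm-matrix}}
For $U\in\cU$ put
\[
A(U)=\diag(1,1,\alpha_2,\dots,\alpha_n),\qquad\alpha_l=\bigl(1+e^{-2\Theta_l(U)}\bigr)^{-1}\in[0,1].
\]
By \eqref{eq-Theta}, $A(U_R)=\psi^\tau(A(U))$ for $R=e^{-\tau/2}$. We claim that for $U,U'\in\cU$ and $\cR\in\Or_{n+1}$,
\begin{equation}\label{eq-fibers}
U\circ\cR^{-1}=U'\quad\Longleftrightarrow\quad\cR A(U)\cR^{-1}=A(U').
\end{equation}

By Theorem \ref{thm-BL}(a), two elements of $\cU$ are congruent if and only if they differ by a permutation of $x_2,\dots,x_n$. Likewise, $A(U)$ and $A(U')$ are conjugate if and only if they differ by such a permutation. By Theorem \ref{thm-cube}, \eqref{eq-fibers} holds when $\cR$ is such a permutation. So it suffices to show that $U$ and $A(U)$ have the same stabilizer.

The stabilizer of $U$ consists of the orthogonal maps that preserve $E(U)$ and each eigenspace of the diagonal matrix $Q(U)$. We have $E(U)=\ker(I-A(U))$. For two indices $l,l'$ that are not round, the entries of $Q(U)$ agree if and only if the transposition of $x_l$ and $x_{l'}$ fixes $U$. By Theorem \ref{thm-cube} this happens if and only if $\alpha_l=\alpha_{l'}$. The subspaces in question are thus the eigenspaces of $A(U)$, which proves \eqref{eq-fibers}.

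The maps $(\cR,U)\mapsto U\circ\cR^{-1}$ and $(\cR,U)\mapsto\cR A(U)\cR^{-1}$ are continuous surjections from the compact space $\Or_{n+1}\times\cU$ onto $\cE_0$ and $\cA_n$. By \eqref{eq-fibers} they have the same fibers. So they induce an equivariant homeomorphism $A:\cE_0\to\cA_n$, and $A(U^E)=\pi_E$. The theorem follows from Lemma \ref{lem-ident}. \qed

\subsection{Proof of Theorem \ref{thm-simplex}}
An $\SO_{n+1}$-orbit in $\cA_n$ is determined by its eigenvalues $1,1,\lambda_1\ge\dots\ge\lambda_{n-1}$. In the coordinates $q_k=\lambda_k/(1-\lambda_k)$ the quotient is
\[
\mathcal S=\{\infty\ge q_1\ge\dots\ge q_{n-1}\ge0\},
\]
and $\psi^\tau$ becomes $q\mapsto e^\tau q$. By Lemma \ref{lem-simplex} this flow is conjugate to the standard flow on $\Delta_{n-1}$. \qed

\section{The invariant set without point symmetry}\label{sec-join}

\subsection{Centering a solution}
For $V\in\cV$ let $V^\circ\in\cE_0$ be the centered solution with the same $E$ and $Q$ as $V$. If $V$ is a translate of a centered solution $U$, then $V^\circ=U$. We show that $V^\circ$ depends continuously on $V$, even where $E(V)$ jumps and where ovals degenerate into translators. The reason is the following estimate, which does not involve the distance from $z$ to the center.

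\begin{lemma}\label{lem-transport}
Let $U\in\cE_0$, $z\in\R^{n+1}$, $V=U(z+\cdot)-U(z)$ and $p=\nabla V(0)$. Then for all $x$,
\begin{equation}\label{eq-transport}
\bigl|V_+(x)^{5/4}-U(x)^{5/4}\bigr|\le C(n)\,|p|^{1/2}\bigl(|p|^2+|x|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p\ne0$ and $z\perp Z(U)$. By Lemmas \ref{lem-kernel} and \ref{lem-asymp}, $\nabla U$ is a homeomorphism of $Z(U)^\perp$, and a diffeomorphism away from the origin. For $0\le\lambda\le|p|$ define $z(\lambda)\perp Z(U)$ by $\nabla U(z(\lambda))=\lambda p/|p|$. Put $V^\lambda=U(z(\lambda)+\cdot)-U(z(\lambda))$. For $\lambda>0$ the function
\[
v=\partial_\lambda V^\lambda=\dot z\cdot\bigl(\nabla V^\lambda-\nabla V^\lambda(0)\bigr)
\]
is a Jacobi field on $V^\lambda$ of at most linear growth, with $v(0)=0$ and $|\nabla v(0)|=1$.

The rescaling $(V^\lambda)_\lambda$ with base point $0$ is a pointed solution. Apply Proposition \ref{prop-A} to $\lambda^{-1}v(\lambda\,\cdot)$ with $d=3/2$ and $N=2$. This gives
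\[
|v|\le C\lambda^{-1/2}(\lambda^2+V^\lambda)^{-1/4}(\lambda^2+|x|^2)\qquad\text{on }\{V^\lambda\ge0\}.
\]
Hence $|\partial_\lambda(V^\lambda_+)^{5/4}|\le C\lambda^{-1/2}(\lambda^2+|x|^2)$ everywhere. Now integrate over $0<\lambda\le|p|$.
\end{proof}

\begin{prop}\label{prop-center}
The map $V\mapsto V^\circ$ is continuous, and it commutes with $\Or_{n+1}$ and with rescaling. The map $V\mapsto(V^\circ,\nabla V(0))$ is a homeomorphism $\cV\to\cE_0\times\R^{n+1}$.
\end{prop}

\begin{proof}
Let $\mathcal G\subset\cV\times\cE_0$ be the closure of the set of pairs $(V,U)$ in Lemma \ref{lem-transport}. Every pair in $\mathcal G$ satisfies \eqref{eq-transport}. For such a pair and large $R$ we therefore have
\[
\bigl|(V_R)_+^{5/4}-U_R^{5/4}\bigr|=O(R^{-1/4})\qquad\text{on }\{|x|\le2R^{1/8}\}.
\]
In particular $E(V)=E(U)$. Both functions are convex and vanish at the origin. So along rays from the origin, the hypersurfaces $\{V_R=1\}$ and $\{U_R=1\}$ are $O(R^{-1/8})$-close in the ball of radius $R^{1/8}$. Since $R=e^{-\tau/2}$, Theorem \ref{thm-BL}(d) gives $Q(V)=Q(U)$, that is, $U=V^\circ$.

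The projection of $\mathcal G$ to $\cV$ is closed because $\cE_0$ is compact, and it is dense by Theorem \ref{thm-BL}(c). So $\mathcal G$ is the graph of $V\mapsto V^\circ$. A map into a compact space with closed graph is continuous. It commutes with $\Or_{n+1}$ and with rescaling because these preserve $\mathcal G$.

To prove injectivity, suppose that $V$ and $V'$ have the same image $(U,p)$. If $p=0$, both equal $U$. If $p\neq0$, Theorem \ref{thm-BL}(b) gives $V'=V(z+\cdot)-V(z)$ for some $z$ with $\nabla V(z)=\nabla V(0)$. By convexity $\nabla V$ is constant on the segment from $0$ to $z$, so $\nabla^2V(0)\,z=0$. Then $z\in Z(V)$ by Lemma \ref{lem-kernel}, and $V'=V$.

The map is proper, so its image is closed. If $Z(U)=0$, then $\nabla U$ is onto, and the image contains $\{U\}\times\R^{n+1}$. Such $U$ correspond to the invertible matrices in $\cA_n$, so they are dense in $\cE_0$. The map is therefore a proper continuous bijection, and hence a homeomorphism.
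\end{proof}

\subsection{Proof of Theorem \ref{thm-join}}
Given $(A,p)\in\cA_n\times\R^{n+1}$, let $V\in\cV$ be the unique solution with $A(V^\circ)=A$ and $\nabla V(0)=p$. Send $(A,p)$ to $\{V\le1\}$, and send $\nu\in S^n$ to the half-space $\{\nu\cdot x\le0\}$. By Lemma \ref{lem-ident}, Theorem \ref{thm-matrix} and Proposition \ref{prop-center}, this defines an equivariant bijection $\cA_n*S^n\to I^n$ that is continuous on $\cA_n\times\R^{n+1}$.

Suppose that $|p_k|\to\infty$ and $p_k/|p_k|\to\nu$. Whatever the matrices $A_k$ are, the corresponding solutions satisfy $|V_k(x)-p_k\cdot x|\le C|x|^2$. Hence $\{V_k\le1\}\to\{\nu\cdot x\le0\}$. So the bijection is continuous on the compact space $\cA_n*S^n$, and it is a homeomorphism.

Finally, for $R=e^{-\tau/2}$ we have $A((V_R)^\circ)=\psi^\tau(A(V^\circ))$ and $\nabla V_R(0)=e^{\tau/2}\nabla V(0)$. \qed

\appendix

\section{Two flows on a simplex}

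\begin{lemma}\label{lem-simplex}
The flow $q\mapsto e^\tau q$ on $\mathcal S=\{\infty\ge q_1\ge\dots\ge q_{n-1}\ge0\}$ is topologically conjugate to the standard flow on $\Delta_{n-1}$.
\end{lemma}

\begin{proof}
Put $q_n=0$. If exactly $i$ of the $q_k$ are infinite, let
\[
a_k=0\quad(k<i),\qquad a_i=1,\qquad a_k=q_{i+1}\cdots q_{k-1}\,(q_k-q_{k+1})\quad(i<k\le n-1),
\]
and let $h(q)=a/\sum_ka_k$. The flow multiplies $a_k$ by $e^{(k-i)\tau}$, so $h$ intertwines the two flows.

To check continuity, take a convergent sequence along which $i$ is constant. If no further entries tend to infinity, there is nothing to prove. Otherwise suppose that exactly $q_{i+1},\dots,q_j$ do, and divide $a$ by $q_{i+1}\cdots q_j$. The entries with $k<j$ tend to $0$, the $j$-th entry tends to $1$, and the others tend to the values assigned to the limit point.

It remains to show that $h$ is bijective. The first index with $a_k>0$ is $i$. The last one, say $j$, is the number of nonzero $q_k$. After shifting indices we may assume that $i=0$ and $a_0=1$. The case $j=0$ is trivial. For $j\geq1$ we must solve
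\[
q_{k+1}=q_k-\frac{a_k}{q_1\cdots q_{k-1}}\quad(1\le k\le j),\qquad q_1,\dots,q_j>0,\qquad q_{j+1}=0 .
\]
By induction, each $q_{k+1}$ is a continuous and strictly increasing function of $q_1$ wherever $q_1,\dots,q_k>0$, and it tends to infinity with $q_1$. So $q_1,\dots,q_j$ are all positive exactly when $q_1$ lies in some half-line $(q^*,\infty)$. As $q_1\searrow q^*$, the smallest of them, $q_j$, tends to $0$. Since $a_j>0$, it follows that $q_{j+1}<0$ near $q^*$. Hence $q_{j+1}=0$ for exactly one value of $q_1$.
\end{proof}

\end{document}
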